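\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{prob}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\PA{\mathsf{PA}}
\def\TA{\mathsf{TA}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\FF{\mathbb{F}}
\def\cof{\prec_{\mathrm{cof}}}
\def\res{{\upharpoonright}}

\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Every Algebraic Lattice Is an Interstructure Lattice]{Every Algebraic Lattice Is an Interstructure Lattice of Models of Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mills \cite{mills} determined which distributive lattices are substructure lattices of models of $\PA$, and Abdul-Quader \cite{finite} recently showed that all finite lattices are. We solve the lattice problem for interstructure lattices: a lattice is isomorphic to $\Lt(\cN/\cM)$ for some models $\cM \prec \cN$ of $\PA$ if and only if it is algebraic. For each infinite $\kappa$, one model $\cM$ of cardinality $\kappa$ serves for all algebraic lattices with at most $\kappa$ compact elements. We then show that a modular lattice, or more generally an M-symmetric lattice, of any cardinality is a substructure lattice if and only if it is $\aleph_1$-algebraic. The choice of ground model matters: there is a modular algebraic lattice with countably many compact elements that is not an interstructure lattice over any $\aleph_1$-saturated model.
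\end{abstract}

\maketitle

\section{Introduction}

Let $\cM \prec \cN$ be models of $\PA$; we allow $\cM = \cN$. The models $\cK$ with $\cM \prec \cK \prec \cN$, ordered by inclusion, form the \emph{interstructure lattice} $\Lt(\cN/\cM)$. When $\cM$ is the prime model, this is the \emph{substructure lattice} $\Lt(\cN)$. For $X \subseteq N$ we write $\cM(X)$ for the Skolem closure of $M \cup X$, and $\cM \cof \cN$ means that $M$ is cofinal in $\cN$. The \emph{lattice problem} asks which lattices occur as substructure lattices and which occur as interstructure lattices. It goes back to Gaifman \cite{gaifman}, and its history is told in \cite[Chapter 4]{ks} and \cite{survey}.

There is one evident restriction. An element $a$ of a complete lattice is \emph{compact} if every set whose join is at least $a$ has a finite subset whose join is at least $a$. A complete lattice is \emph{algebraic} if all its elements are joins of compact ones. It is \emph{$\kappa$-algebraic} if, in addition, each compact element has fewer than $\kappa$ compact elements below it. The compact elements of $\Lt(\cN/\cM)$ are the models $\cM(a)$ with $a \in N$. Hence $\Lt(\cN/\cM)$ is $|M|^+$-algebraic, and $\Lt(\cN)$ is $\aleph_1$-algebraic.

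Extending work of Gaifman \cite{gaifman} and Paris \cite{paris}, Mills \cite{mills} proved that the following are equivalent for a distributive lattice $L$:
\begin{enumerate}
\item[(a)] $L$ is $\aleph_1$-algebraic;
\item[(b)] $L \cong \Lt(\cN)$ for some $\cN \models \PA$;
\item[(c)] every $\cM \models \PA$ has an elementary extension $\cN$ with $\Lt(\cN/\cM) \cong L$.
\end{enumerate}
The known general theorems about nondistributive lattices all assume that there are at most countably many compact elements. Schmerl \cite{schmerl10} treated such algebraic lattices when they are \emph{bounded}, a condition which admits $\mathbf{N}_5$ but excludes $\mathbf{M}_3$. Abdul-Quader \cite{finite} treated all finite lattices, by combining Schmerl's method of representations \cite{schmerl86} with the Gr\"atzer--Schmidt and Pr\"omel--Voigt theorems. Both results realize the lattice by a cofinal extension of an arbitrary countable nonstandard model.

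We consider lattices of arbitrary cardinality. Section \ref{canon} proves a canonical partition theorem for finite ordered partial algebras. Section \ref{types} uses it to turn subalgebra lattices of partial algebras into interstructure lattices. Section \ref{inter} contains the first main result, Theorem \ref{main1}: the interstructure lattices are exactly the algebraic lattices. Section \ref{modular} contains the second, Theorem \ref{main2}: the equivalence of (a) and (b) holds for all M-symmetric lattices, and so for all modular lattices and all geometric lattices. Section \ref{saturated} shows that the equivalence with (c) fails for modular lattices, and that the ground model in Theorem \ref{main1} cannot in general be saturated. We do not characterize the substructure lattices in general; this and one further problem are discussed in Section \ref{opens}. All results are theorems of $\mathsf{ZFC}$.

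The main tool that we quote is the Ramsey theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il for structures with partial functions \cite{hn, ehn}. The use of structural Ramsey theory to build types of arithmetic is due to Abramson and Harrington \cite{ah}, and the use of canonical partitions to control nondistributive lattices is due to Schmerl \cite{schmerl86}. Types in many variables were used for the lattice problem by Mills \cite{mills}. Our bookkeeping, in which Skolem terms are ``handled'' one at a time by shrinking a large set, follows \cite[Section 4]{enayatmodels}. Other sources are credited where they are used.

\section{Canonical Partitions of Partial Algebras}\label{canon}

A \emph{signature} $\sigma$ is a set of operation symbols of positive finite arity. A \emph{$\sigma$-algebra} is a set, possibly empty, with a \emph{partial} operation for each symbol in $\sigma$. A \emph{subalgebra} is a subset closed under the operations wherever they are defined. We write $\Sub(A)$ for the lattice of subalgebras of $A$, and $\langle X \rangle$ for the subalgebra generated by $X$. We call $A$ \emph{locally finite} if $\langle X \rangle$ is finite whenever $X$ is.

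An \emph{ordered} algebra is an algebra together with an arbitrary linear order on its universe. An \emph{embedding} of ordered algebras is an isomorphism onto a subalgebra with the induced order. In particular, an embedding $e$ has the property that $f(\bar a)$ is defined if and only if $f(e\bar a)$ is. The set of embeddings of $A$ into $B$ is $\Emb(A,B)$, and $\cC(\sigma)$ is the class of finite ordered $\sigma$-algebras.

Suppose that any two of the algebras $A_0, \ldots, A_m$ intersect in the same subalgebra $Z$. Their \emph{free amalgam} over $Z$ is their union, with an operation defined at a tuple only when it is defined there in some $A_i$. A subset of the amalgam is a subalgebra if and only if its intersection with each $A_i$ is. Linear orders on the $A_i$ that agree on $Z$ extend to a linear order on the amalgam.

For the rest of this section $\sigma$ is finite. The following theorem is due to Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{hn}. It is also the case of \cite[Theorem 1.3]{ehn} in which all values of the set-valued functions have at most one element.

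\begin{thm}\label{ramsey}
Let $A, B \in \cC(\sigma)$ and $1 \leq k < \omega$. There is $C \in \cC(\sigma)$ such that, for every $\chi : \Emb(A,C) \to k$, there is $h \in \Emb(B,C)$ for which $e \mapsto \chi(he)$ is constant on $\Emb(A,B)$.
\end{thm}

We need a version for arbitrarily many colors.

\begin{defn}
An equivalence relation $E$ on $\Emb(A,B)$ is \emph{canonical} if there is a subalgebra $D$ of $A$ such that, for all $e, e' \in \Emb(A,B)$,
\[
e \mathrel{E} e' \iff e \res D = e' \res D.
\]
A function on $\Emb(A,B)$ is canonical if its kernel is.
\end{defn}

This property persists when $B$ is replaced by a subalgebra.

Since $\cC(\sigma)$ has amalgamation, it has a Fra\"iss\'e limit $\FF$. This is a countable, locally finite, ordered algebra into which every member of $\cC(\sigma)$ embeds, and in which every isomorphism between finite subalgebras extends to an automorphism. It follows that if $A$ is a subalgebra of $B \in \cC(\sigma)$, then every embedding of $A$ into $\FF$ extends to $B$. Let $G = \Aut(\FF)$, and let $G_X$ be the pointwise stabilizer of $X \subseteq \FF$.

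The next lemma is a form of weak elimination of imaginaries. For unordered free amalgamation classes, see Macpherson and Tent \cite{mt} and Conant \cite{conant}. We give a proof that takes account of the order.

\begin{lem}\label{wei}
If $X$ and $Y$ are finite subalgebras of $\FF$, then $G_X \cup G_Y$ generates $G_{X \cap Y}$.
\end{lem}

\begin{proof}
Let $Z = X \cap Y$, and let $H \leq G_Z$ be the group generated by $G_X \cup G_Y$. Let $\Omega$ be the set of embeddings $X \to \FF$ that are the identity on $Z$, and let $\iota \in \Omega$ be the inclusion. The group $G_Z$ acts transitively on $\Omega$, and the stabilizer of $\iota$ is $G_X \leq H$. So
\[
g\iota \sim g'\iota \iff g^{-1}g' \in H \qquad (g, g' \in G_Z)
\]
defines a $G_Z$-invariant equivalence relation on $\Omega$. It suffices to show that $\sim$ has only one class.

Call a pair $(e,e')$ from $\Omega$ \emph{free} if $e[X] \cup e'[X]$ is a subalgebra of $\FF$ and is the free amalgam of $e[X]$ and $e'[X]$ over $Z$. Call a free pair \emph{close} if, for each $x \in X \setminus Z$, no element of $e[X] \cup e'[X]$ lies strictly between $e(x)$ and $e'(x)$.

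First let $(e,e')$ be close. Its $G_Z$-orbit is determined by the set
\[
S = \{ x \in X \setminus Z : e(x) < e'(x) \}.
\]
Let $W = \langle X \cup Y \rangle$, and form the free amalgam over $Y$ of $W$ and a copy $W'$ of $W$. Order it by placing the copy $w'$ of $w \in W \setminus Y$ immediately after $w$ if $w \in S$, and immediately before $w$ otherwise. We may assume that this amalgam is a subalgebra of $\FF$. Then there is $h \in G_Y$ with $h(w) = w'$ for all $w \in W \setminus Y$. Since $X \setminus Z$ is disjoint from $Y$, the pair $(\iota, h\iota)$ is close, and its associated set is $S$. As $\iota \sim h\iota$, invariance gives $e \sim e'$.

Next let $(e,e')$ be free. Choose a strictly increasing $r : e[X] \cup e'[X] \to \mathbb{R}$. For $m \geq 1$, $i \leq m$ and $x \in X$, put
\[
r_i(x) = (1 - \tfrac{i}{m})\, r(e(x)) + \tfrac{i}{m}\, r(e'(x)).
\]
Each $r_i$ is strictly increasing and agrees with $r$ on $Z$. The gaps between its values have a positive lower bound that is independent of $i$ and $m$. So we can take $m$ so large that, for each $i < m$, the closed intervals with endpoints $r_i(x)$ and $r_{i+1}(x)$, for $x \in X$, are pairwise disjoint. Perturb the values $r_i(x)$ with $0 < i < m$ and $x \notin Z$ slightly, preserving monotonicity and disjointness, so that the numbers $r_i(x)$ with $i \leq m$ and $x \notin Z$ are all distinct.

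Form the free amalgam over $Z$ of copies $X_0, \ldots, X_m$ of $X$, and order it by placing the $i$th copy of $x$ at $r_i(x)$. Its subalgebra $X_0 \cup X_m$ is isomorphic to $e[X] \cup e'[X]$. Extend this isomorphism to an embedding of the amalgam into $\FF$. We obtain $e = e_0, e_1, \ldots, e_m = e'$ in $\Omega$ with each pair $(e_i, e_{i+1})$ close. Hence $e \sim e'$.

Finally let $e, e' \in \Omega$ be arbitrary. By freely amalgamating $\langle e[X] \cup e'[X] \rangle$ with a new copy of $X$ over $Z$, we find $e'' \in \Omega$ such that $(e,e'')$ and $(e',e'')$ are both free. So $e \sim e'' \sim e'$.
\end{proof}

\begin{cor}\label{invariant}
If $A \in \cC(\sigma)$, then every $G$-invariant equivalence relation $E$ on $\Emb(A,\FF)$ is canonical.
\end{cor}

\begin{proof}
We may assume that $A$ is a subalgebra of $\FF$, with inclusion map $\iota$. Then $H = \{ g \in G : g\iota \mathrel{E} \iota \}$ is a subgroup containing $G_A$. By Lemma \ref{wei}, there is a least finite subalgebra $D$ of $\FF$ with $G_D \leq H$, and $D \subseteq A$. If $g \in H$, then $G_{g[D]} = g G_D g^{-1} \leq H$, so $D \subseteq g[D]$. Since $D$ is finite and $g$ preserves the order, $g \in G_D$. Thus $H = G_D$. Every member of $\Emb(A,\FF)$ has the form $g\iota$, and $g\iota \mathrel{E} g'\iota$ holds exactly when $g^{-1}g' \in G_D$, that is, when $g$ and $g'$ agree on $D$.
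\end{proof}

\begin{thm}\label{canonical}
Let $A, B \in \cC(\sigma)$. There is $C \in \cC(\sigma)$ such that, for every function $\chi$ on $\Emb(A,C)$, there is $h \in \Emb(B,C)$ for which $e \mapsto \chi(he)$ is canonical on $\Emb(A,B)$.
\end{thm}

\begin{proof}
For an ordered algebra $C$, call an equivalence relation on $\Emb(A,C)$ \emph{bad} if its pullback to $\Emb(A,B)$ is not canonical for any $h \in \Emb(B,C)$. Pullbacks of bad relations along embeddings are bad. Suppose that every $C \in \cC(\sigma)$ carries a bad relation.

Write $\FF$ as the union of an increasing chain of finite subalgebras $F_n$, and fix $n$. For $e, e' \in \Emb(A,F_n)$, let $U_{e,e'} = \langle e[A] \cup e'[A] \rangle$. An equivalence relation $E$ on $\Emb(A,C)$ colors each $j \in \Emb(U_{e,e'},C)$ by the truth value of $je \mathrel{E} je'$. Applying Theorem \ref{ramsey} once for each pair $(e,e')$, we get $C$ such that, for every $E$, some copy of $F_n$ in $C$ is homogeneous for all these colorings. Take $E$ bad and pull it back to $F_n$. This gives a bad relation $E_n$ on $\Emb(A,F_n)$ such that
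\[
e \mathrel{E_n} e' \iff ge \mathrel{E_n} ge'
\]
whenever $g \in G$ and $e, e', ge, ge'$ all map into $F_n$.

Let $E$ be the limit of the $E_n$ along a nonprincipal ultrafilter on $\omega$. It is a $G$-invariant equivalence relation on $\Emb(A,\FF)$. It is bad, since on any finite set of embeddings it agrees with infinitely many $E_n$. But $B$ embeds into $\FF$, and $E$ is canonical by Corollary \ref{invariant}. This is a contradiction.
\end{proof}

\section{Realizing Subalgebra Lattices}\label{types}

In this section we fix a countable nonstandard $\cK \models \PA$ and a countable signature $\sigma$, written as the union of finite signatures $\sigma_0 \subseteq \sigma_1 \subseteq \cdots$. The theorems of Section \ref{canon} will only be applied to standard finite algebras, so we do not need to formalize them in $\PA$.

\begin{defn}
An algebra is \emph{tame} if each of its reducts to finitely many operations is locally finite.
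\end{defn}

We work with $\cK$-finite ordered $\sigma_n$-algebras $P$, that is, with algebras which $\cK$ codes and regards as finite. The order of $P$ need not be that of $\cK$. If $A \in \cC(\sigma_n)$, then every embedding of $A$ into $P$ is coded, and $\Emb(A,P)$ is definable in $\cK$.

\begin{defn}
For $s \in K$, a $\cK$-finite ordered $\sigma_n$-algebra $P$ is \emph{$s$-universal} if, in $\cK$, every ordered $\sigma_n$-algebra with at most $s$ elements embeds into $P$. It is \emph{large} if it is $s$-universal for every standard $s$.
\end{defn}

\begin{defn}
Let $t : K^k \to K$ be definable in $\cK$ with parameters. A $\cK$-finite ordered $\sigma_n$-algebra $P$ \emph{handles} $t$ if there is a nonstandard $c \in K$ such that, for all $A \in \cC(\sigma_n)$ and $\bar a \in A^k$, the function $e \mapsto t(e\bar a)$ on $\Emb(A,P)$
\begin{enumerate}
\item is canonical, and
\item either is constant or takes only values greater than $c$.
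\end{enumerate}
\end{defn}

Note that this is a requirement on all standard $A$ at once.

\begin{lem}\label{refine}
There is a large $\sigma_0$-algebra. If $P$ is a large $\sigma_n$-algebra, then:
\begin{enumerate}
\item there is a large $\sigma_{n+1}$-algebra whose $\sigma_n$-reduct is a subalgebra of $P$;
\item for every definable $t : K^k \to K$, some large subalgebra of $P$ handles $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For standard $s$ and any finite signature, a free amalgam over $\emptyset$ gives a standard $s$-universal algebra. Overspill gives the first assertion. For (1), the $\sigma_n$-reduct of a standard $s$-universal $\sigma_{n+1}$-algebra embeds into $P$. So for each standard $s$ there is an $s$-universal $\sigma_{n+1}$-algebra whose reduct is a subalgebra of $P$, and we apply overspill again.

For (2), consider the following statement about $s$, which is first-order over $\cK$:
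\begin{quote}
There is an $s$-universal subalgebra $Q$ of $P$ such that, for all ordered $\sigma_n$-algebras $A$ with $|A| \leq s$ and all $\bar a \in A^k$, the function $e \mapsto t(e\bar a)$ on $\Emb(A,Q)$ is canonical, and either is constant or takes only values greater than $s$.
\end{quote}
Let $s$ be standard, and let $B \in \cC(\sigma_n)$ be $s$-universal. Up to isomorphism there are finitely many pairs $(A,\bar a)$ to consider. Starting from $B$, apply Theorem \ref{canonical} and Theorem \ref{ramsey} once for each pair, the latter with $s+2$ colors. This produces $C \in \cC(\sigma_n)$, and $P$ contains a copy of $C$ because it is large. Inside that copy we find a copy $Q$ of $B$ on which, for each pair, $e \mapsto t(e\bar a)$ is canonical and $e \mapsto \min(t(e\bar a), s+1)$ is constant. So the statement holds for all standard $s$. By overspill it holds for some nonstandard $c$, and the corresponding $Q$ is large and handles $t$.
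\end{proof}

Enumerate the total functions definable in $\cK$, of all arities, as $t_0, t_1, \ldots$. By Lemma \ref{refine}, we can fix a sequence $P_0, P_1, \ldots$ such that:
\begin{itemize}
\item $P_n$ is a large $\sigma_n$-algebra that handles $t_n$;
\item the $\sigma_n$-reduct of $P_{n+1}$ is a subalgebra of $P_n$.
\end{itemize}
This sequence depends only on $\cK$ and the signatures $\sigma_n$.

Now let $A$ be a tame ordered $\sigma$-algebra of any cardinality. For a finite tuple $\bar a$ from $A$, let $A_n(\bar a) \in \cC(\sigma_n)$ be the subalgebra generated by $\bar a$ in the $\sigma_n$-reduct of $A$. Take a variable $x_a$ for each $a \in A$. Say that a formula $\phi(x_{\bar a})$ with parameters from $K$ is \emph{forced at $n$} if
\[
\cK \models \phi(e\bar a) \quad \text{for every } e \in \Emb(A_n(\bar a), P_n).
\]
Let $p_A$ be the set of formulas that are forced at some $n$.

\begin{lem}\label{type}
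The set $p_A$ is a complete type over $\cK$. If $B$ is a subalgebra of $A$ with the induced order, then $p_B \subseteq p_A$.
\end{lem}

\begin{proof}
Suppose that $m \geq n$ and that $\bar b$ contains all entries of $\bar a$. Then each member of $\Emb(A_m(\bar b), P_m)$ restricts to a member of $\Emb(A_n(\bar a), P_n)$. The former set is nonempty because $P_m$ is large. So any finitely many formulas of $p_A$ are simultaneously satisfiable in $\cK$.

Given $\phi(x_{\bar a})$, let $t_n$ be its characteristic function. Since $P_n$ handles $t_n$ and the values of $t_n$ are standard, $e \mapsto t_n(e\bar a)$ is constant on $\Emb(A_n(\bar a), P_n)$. Thus $\phi$ or $\lnot\phi$ is forced at $n$. The last assertion holds because $B_n(\bar b) = A_n(\bar b)$ for all $\bar b$ from $B$.
\end{proof}

Let $(\hat a : a \in A)$ realize $p_A$ in an elementary extension of $\cK$. For $X \subseteq A$ write $\hat X = \{ \hat a : a \in X \}$, and put $\cN_A = \cK(\hat A)$.

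\begin{thm}\label{realize}
If $A$ is a tame ordered $\sigma$-algebra, then $\cK \cof \cN_A$, and $B \mapsto \cK(\hat B)$ is an isomorphism from $\Sub(A)$ onto $\Lt(\cN_A/\cK)$. Moreover, each element of $N_A \setminus K$ is greater than some nonstandard element of $\cK$.
\end{thm}

\begin{proof}
First we show that, for $a \in A$ and $X \subseteq A$,
\begin{equation}\label{closure}
a \in \langle X \rangle \iff \hat a \in \cK(\hat X).
\end{equation}
We may assume that $X$ is finite and is listed by $\bar b$. If $a \in \langle X \rangle$, then for some $n$ there is a $\sigma_n$-term $\tau$ whose value at $\bar b$ is $a$. The formula saying that $\tau(x_{\bar b})$, evaluated in $P_n$, is defined and equal to $x_a$ is forced at $n$. So $\hat a \in \cK(\hat X)$.

Conversely, suppose that $\hat a \in \cK(\hat X)$. By the proof of Lemma \ref{type}, some formula $x_a = t(x_{\bar b})$, with $t$ definable in $\cK$, is forced at some $n$. Assume that $a \notin \langle X \rangle$. Take the free amalgam of two copies of $A_n(a\bar b)$ over $A_n(\bar b)$, order it, and embed it into $P_n$. This gives $e, e' \in \Emb(A_n(a\bar b), P_n)$ with $e\bar b = e'\bar b$ and $e(a) \neq e'(a)$. But $e(a) = t(e\bar b) = t(e'\bar b) = e'(a)$, a contradiction. This proves (\ref{closure}).

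Next let $y \in N_A$, and choose $n$ and $\bar a$ such that $y$ is the value of $t_n$ at the realization of $x_{\bar a}$. Since $P_n$ handles $t_n$, there is a subalgebra $D$ of $A_n(\bar a)$, listed by $\bar d$, such that
\[
t_n(e\bar a) = t_n(e'\bar a) \iff e\bar d = e'\bar d \qquad (e, e' \in \Emb(A_n(\bar a), P_n)).
\]
Hence there are functions $u$ and $v_i$ definable in $\cK$ such that $u(e\bar d) = t_n(e\bar a)$ and $v_i(t_n(e\bar a)) = e(d_i)$ for all these $e$. Because $A_n(\bar a \bar d) = A_n(\bar a)$, the formulas $u(x_{\bar d}) = t_n(x_{\bar a})$ and $v_i(t_n(x_{\bar a})) = x_{d_i}$ are forced at $n$. Therefore
\begin{equation}\label{generator}
\cK(y) = \cK(\hat D).
\end{equation}
The values $t_n(e\bar a)$ form a $\cK$-finite set, so $y$ is bounded by an element of $K$. If $y \notin K$, then $e \mapsto t_n(e\bar a)$ is not constant, so $y > c$ for the nonstandard $c$ witnessing that $P_n$ handles $t_n$.

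By (\ref{closure}), the map $B \mapsto \cK(\hat B)$ is an order embedding of $\Sub(A)$. Given $\cK' \in \Lt(\cN_A/\cK)$, the set $B = \{ a \in A : \hat a \in K' \}$ is a subalgebra by (\ref{closure}), and $\cK' = \cK(\hat B)$ by (\ref{generator}). So the map is onto.
\end{proof}

\section{Characterizing Interstructure Lattices}\label{inter}

Theorem \ref{realize} allows only countably many operations. We now trade additional operations for additional elements of the ground model. Throughout, $\kappa$ is an infinite cardinal.

\begin{defn}
A lattice is \emph{$\kappa$-tame} if it is isomorphic to $\Sub(A)$ for a tame algebra $A$ with at most $\kappa$ operations, all binary.
\end{defn}

\begin{thm}\label{universal}
Let $\cK \models \PA$ be countable and nonstandard. There is a model $\cM$ of cardinality $\kappa$ with $\cK \cof \cM$ such that, for every $\kappa$-tame lattice $L$, there is $\cN$ with $\cM \cof \cN$ and $\Lt(\cN/\cM) \cong L$. If $\kappa = \aleph_0$, we can take $\cM = \cK$.
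\end{thm}

\begin{proof}
The last assertion is Theorem \ref{realize}, applied to any ordering of an algebra witnessing that $L$ is $\aleph_0$-tame.

In general, apply Section \ref{types} with $\sigma = \sigma_n = \{g\}$, where $g$ is ternary. Regard $\kappa$, with its usual order, as a $\sigma$-algebra in which $g$ is nowhere defined, and let $\cM = \cN_\kappa$. By Theorem \ref{realize}, $\cK \cof \cM$ and $|M| = \kappa$.

Suppose that $L \cong \Sub(A)$, where $A$ is tame with binary operations $f_\xi$ for $\xi < \kappa$. (Add empty operations if there are fewer than $\kappa$.) Let $A^+$ be the disjoint union of $\kappa$ and $A$, with any linear order extending that of $\kappa$. Define
\[
g(\xi, a, b) = f_\xi(a,b)
\]
whenever $\xi < \kappa$, $a, b \in A$ and the right side is defined, and leave $g$ undefined elsewhere. For finite $F \subseteq \kappa$ and $X \subseteq A$, the subalgebra of $A^+$ generated by $F \cup X$ consists of $F$ and the closure of $X$ under the $f_\xi$ with $\xi \in F$. So $A^+$ is locally finite.

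Let $\cN = \cN_{A^+}$. Since $\kappa$ is a subalgebra of $A^+$, Lemma \ref{type} lets us identify $\cM$ with the submodel of $\cN$ generated over $\cK$ by $\{ \hat\xi : \xi < \kappa \}$. Then $\cM \cof \cN$. By Theorem \ref{realize}, $\Lt(\cN/\cM)$ is isomorphic to the lattice of subalgebras of $A^+$ that contain $\kappa$. These are the sets $\kappa \cup B$ with $B \in \Sub(A)$.
\end{proof}

To show that lattices are tame, we use the representation of Birkhoff and Frink \cite{bf}. Let $L$ be algebraic, and let $L^c$ be its set of nonzero compact elements. Say that a family of partial binary operations on $L^c$ \emph{presents} $L$ if, for all $a, b \in L^c$, the values taken by these operations at $(a,b)$ are exactly the $w \in L^c$ with $w \leq a \vee b$. In that case the subalgebras of $L^c$ are the sets $\{ w \in L^c : w \leq x \}$ for $x \in L$, and so $\Sub(L^c) \cong L$.

\begin{lem}\label{easy}
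Let $L$ be an algebraic lattice.
\begin{enumerate}
\item If $L$ has at most $\kappa$ compact elements, then $L$ is $\kappa$-tame.
\item If $L$ is $\aleph_0$-algebraic, then $L$ is $\aleph_0$-tame.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), for each $a, b, w \in L^c$ with $w \leq a \vee b$, take an operation that is defined only at $(a,b)$ and has value $w$ there. These operations present $L$, and finitely many of them have only finitely many values in all.

For (2), fix a linear order of $L^c$. For $i < \omega$, let $f_i(a,b)$ be the $i$th element of the finite set $\{ w \in L^c : w \leq a \vee b \}$, if there is one. These operations present $L$. A finite $X \subseteq L^c$ lies in the finite subalgebra $\{ w \in L^c : w \leq \bigvee X \}$.
\end{proof}

\begin{thm}\label{main1}
A lattice is isomorphic to an interstructure lattice of models of $\PA$ if and only if it is algebraic.

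More precisely, every completion $T$ of $\PA$ has, for each infinite $\kappa$, a model $\cM$ of cardinality $\kappa$ for which the following are equivalent for every lattice $L$:
\begin{enumerate}
\item $L$ is algebraic and has at most $\kappa$ compact elements;
\item $L \cong \Lt(\cN/\cM)$ for some cofinal elementary extension $\cN$ of cardinality $\kappa$;
\item $L \cong \Lt(\cN/\cM)$ for some elementary extension $\cN$ of cardinality $\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cK$ be a countable nonstandard model of $T$, and take $\cM$ from Theorem \ref{universal}. Assume (1). By Lemma \ref{easy}(1), $\cM$ has a cofinal extension $\cN$ with $\Lt(\cN/\cM) \cong L$. As $\cN$ is the union of at most $\kappa$ models of the form $\cM(a)$, it has cardinality $\kappa$. This gives (2), and (2) clearly implies (3). Finally, (3) implies (1) because the compact elements of $\Lt(\cN/\cM)$ are the models $\cM(a)$. The first assertion follows, since all interstructure lattices are algebraic and $\kappa$ is arbitrary.
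\end{proof}

For $\kappa = \aleph_0$ we may take $\cM = \cK$, so the proof also covers the theorems of \cite{schmerl10} and \cite{finite} quoted in the introduction.

\section{Modular and M-Symmetric Substructure Lattices}\label{modular}

For substructure lattices the ground model is countable, so we need $\aleph_0$-tameness for lattices that may have arbitrarily many compact elements.

A pair $(a,b)$ in a lattice is a \emph{modular pair} if $(z \vee a) \wedge b = z \vee (a \wedge b)$ for all $z \leq b$. The lattice is \emph{M-symmetric} if $(b,a)$ is a modular pair whenever $(a,b)$ is; see \cite{stern}. In a modular lattice all pairs are modular. In a \emph{geometric} lattice, that is, the lattice of closed sets of a pregeometry, $(a,b)$ is a modular pair exactly when $a$ and $b$ are independent over $a \wedge b$. So modular lattices and geometric lattices are M-symmetric.

For $c \leq a \wedge b$, write $a \perp_c b$ if
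\[
(z \vee a) \wedge b = z \quad \text{whenever } c \leq z \leq b.
\]
This is the lattice form of Adler's M-independence \cite{adler}. It holds if and only if $a \wedge b = c$ and $(a,b)$ is a modular pair. In an M-symmetric lattice it has the following properties:
\begin{enumerate}
\item[(I1)] if $a \perp_c b$, then $b \perp_c a$;
\item[(I2)] if $a \perp_c b$ and $c \leq d \leq b$, then $a \perp_c d$ and $(a \vee d) \perp_d b$;
\item[(I3)] if $c \leq d \leq a$, $d \perp_c b$ and $a \perp_d (b \vee d)$, then $a \perp_c b$.
\end{enumerate}
Here (I1) is M-symmetry and (I2) is immediate from the definition. For (I3), if $c \leq z \leq b$, then
\[
(z \vee a) \wedge b = ((z \vee d) \vee a) \wedge (b \vee d) \wedge b = (z \vee d) \wedge b = z.
\]

Fix an M-symmetric $\kappa^+$-algebraic lattice $L$, and enumerate $L^c$ as $(y_\alpha : \alpha < \lambda)$. For $J \subseteq \lambda$ let $Y(J) = \bigvee_{\alpha \in J} y_\alpha$. In particular, $Y(\alpha) = \bigvee_{\beta < \alpha} y_\beta$. If $|J| \leq \kappa$, then there are at most $\kappa$ compact elements below $Y(J)$, since each lies below $Y(S)$ for a finite $S \subseteq J$.

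The next two lemmas adapt Hill's lemma from module theory, which \v{S}\v{t}ov\'{\i}\v{c}ek \cite{stovicek} proved for upper continuous modular lattices.

\begin{lem}\label{local}
For each $\alpha < \lambda$ there is $D_\alpha \subseteq \alpha$ with $|D_\alpha| \leq \kappa$ such that
\[
(y_\alpha \vee Y(J)) \perp_{Y(J)} Y(\alpha) \quad \text{whenever } D_\alpha \subseteq J \subseteq \alpha.
\]
\end{lem}

\begin{proof}
If $w$ is compact and $w \leq v \vee Y(\alpha)$, then $w \leq v \vee Y(S)$ for a finite $S \subseteq \alpha$. By adding such finite sets in $\omega$ rounds, we find $D \subseteq \alpha$ of size at most $\kappa$ such that, for all compact $v, w \leq y_\alpha \vee Y(D)$,
\[
w \leq v \vee Y(\alpha) \implies w \leq v \vee Y(D).
\]
Put $b = y_\alpha \vee Y(D)$, and suppose that $Y(D) \leq z \leq b$. A compact $w \leq (z \vee Y(\alpha)) \wedge b$ lies below $v \vee Y(\alpha)$ for some compact $v \leq z$, and hence below $v \vee Y(D) \leq z$. Thus $Y(\alpha) \perp_{Y(D)} b$. By (I1), $b \perp_{Y(D)} Y(\alpha)$, and (I2) shows that $D_\alpha = D$ works.
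\end{proof}

Call $J \subseteq \lambda$ \emph{closed} if $D_\alpha \subseteq J$ for every $\alpha \in J$. Let $\overline{S}$ be the least closed set containing $S$. It is the union of the sets $\overline{\{\gamma\}}$ for $\gamma \in S$, and each $\overline{\{\gamma\}}$ is a subset of $\gamma + 1$ of size at most $\kappa$.

\begin{lem}\label{hill}
If $J$ and $J'$ are closed, then $Y(J) \wedge Y(J') = Y(J \cap J')$.
\end{lem}

\begin{proof}
For $\alpha \leq \lambda$ put $a_\alpha = Y(J \cap \alpha)$, $b_\alpha = Y(J' \cap \alpha)$ and $c_\alpha = Y(J \cap J' \cap \alpha)$. We prove $a_\alpha \perp_{c_\alpha} b_\alpha$ by induction on $\alpha$. The case $\alpha = 0$ is trivial, and the case $\alpha = \lambda$ gives the lemma.

For the step from $\alpha$ to $\alpha + 1$, write $a, b, c, y$ for $a_\alpha, b_\alpha, c_\alpha, y_\alpha$. If $\alpha \notin J \cup J'$, nothing changes. So, by (I1), we may assume that $\alpha \in J$. Then $D_\alpha \subseteq J \cap \alpha$, and Lemma \ref{local} and (I2) give $(a \vee y) \perp_a (a \vee b)$. By the inductive hypothesis and (I3), $(a \vee y) \perp_c b$. If $\alpha \notin J'$, this is what we want. If $\alpha \in J'$, then (I1) and (I2) give $(b \vee y) \perp_{c \vee y} (a \vee y)$, and we apply (I1) once more.

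Let $\alpha$ be a limit, let $c_\alpha \leq z \leq b_\alpha$, and let $w \leq (z \vee a_\alpha) \wedge b_\alpha$ be compact. There are a compact $v \leq z$ and $\beta < \alpha$ such that $w \leq v \vee a_\beta$ and $v, w \leq b_\beta$. By the inductive hypothesis,
\[
w \leq ((v \vee c_\beta) \vee a_\beta) \wedge b_\beta = v \vee c_\beta \leq z. \qedhere
\]
\end{proof}

\begin{lem}\label{support}
For each $w \in L^c$ there is a finite $s(w) \subseteq \lambda$ such that, for every closed $J$, we have $w \leq Y(J)$ if and only if $s(w) \subseteq J$.
\end{lem}

\begin{proof}
Well-order the finite subsets of $\lambda$ by letting $S$ precede $S'$ if the largest element of their symmetric difference is in $S'$. Let $S$ be the first finite set with $w \leq Y(\overline{S})$. We show that $s(w) = S$ works. If $J$ is closed and $S \subseteq J$, then clearly $w \leq Y(J)$.

Suppose that $J$ is closed, $w \leq Y(J)$, and $S \not\subseteq J$. Let $\beta = \max(S \setminus J)$. By Lemma \ref{hill} and the compactness of $w$, there is a finite $S' \subseteq J \cap \overline{S}$ with $w \leq Y(S')$. Put
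\[
S'' = \{ \gamma \in S : \gamma > \beta \} \cup (S' \cap \beta).
\]
We have $\beta \notin S'$, and each element of $S'$ above $\beta$ lies in $\overline{\{\gamma\}}$ for some $\gamma \in S$ above $\beta$. So $S' \subseteq \overline{S''}$, and $w \leq Y(\overline{S''})$. But $S''$ precedes $S$, a contradiction.
\end{proof}

\begin{thm}\label{symtame}
Every M-symmetric $\kappa^+$-algebraic lattice is $\kappa$-tame.
\end{thm}

\begin{proof}
We keep the notation above. For each finite $S$ there are at most $\kappa$ elements $w \in L^c$ with $s(w) = S$, since they all lie below $Y(\overline{S})$. Choose $\nu : L^c \to \kappa$ so that $w \mapsto (s(w), \nu(w))$ is injective. Also choose partial functions $d_\xi$ on $\lambda$, for $\xi < \kappa$, such that $D_\alpha$ is the set of defined values $d_\xi(\alpha)$.

For finite $F \subseteq \kappa$ and finite $S \subseteq \lambda$, let $\cl_F(S)$ be the closure of $S$ under the $d_\xi$ with $\xi \in F$. Since $d_\xi(\alpha) < \alpha$, K\"onig's lemma shows that $\cl_F(S)$ is finite. The set $\overline{S}$ is the directed union of the sets $\cl_F(S)$. For finite $X \subseteq L^c$, define the finite set
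\[
W_F(X) = \Bigl\{ w \in L^c : \nu(w) \in F \text{ and } s(w) \subseteq \cl_F\bigl(\textstyle\bigcup_{a \in X} s(a)\bigr) \Bigr\}.
\]
Fix a linear order of $L^c$. For finite $F \subseteq \kappa$ and $i < \omega$, let $f_{F,i}(a,b)$ be the $i$th element of $\{ w \in W_F(\{a,b\}) : w \leq a \vee b \}$, if there is one. This gives $\kappa$ operations.

These operations present $L$. Indeed, if $w \leq a \vee b$, then Lemma \ref{support} gives first $w \leq Y(\overline{s(a) \cup s(b)})$ and then $s(w) \subseteq \overline{s(a) \cup s(b)}$. So $w \in W_F(\{a,b\})$ for some $F$.

To see that the algebra is tame, take finitely many operations $f_{F,i}$, and let $F^*$ be the union of the sets $F$ involved. For any finite $X \subseteq L^c$, the finite set $X \cup W_{F^*}(X)$ is closed under these operations.
\end{proof}

\begin{thm}\label{main2}
For an M-symmetric lattice $L$ of any cardinality, and in particular for a modular or geometric lattice, the following are equivalent:
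\begin{enumerate}
\item $L$ is $\aleph_1$-algebraic;
\item every countable nonstandard $\cK \models \PA$ has a cofinal elementary extension $\cN$ with $\Lt(\cN/\cK) \cong L$;
\item every completion of $\PA$ other than true arithmetic $\TA$ has a model $\cN$ with $\Lt(\cN) \cong L$;
\item $L \cong \Lt(\cN)$ for some $\cN \models \PA$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{symtame} and \ref{universal} show that (1) implies (2). For (3), apply (2) to the prime model of the completion, which is nonstandard. Clearly (3) implies (4), and (4) implies (1) as noted in the introduction.
\end{proof}

For example, the following are substructure lattices: the submodule lattice of any module over a countable ring, the lattice of partitions of any set, and the lattice of algebraically closed subfields of any algebraically closed field. By Lemma \ref{easy}(2), conclusions (2)--(4) also hold for every $\aleph_0$-algebraic lattice, such as the subgroup lattice of any locally finite group. Theorem \ref{symtame} also applies to the models of Theorem \ref{universal}, and gives the following.

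\begin{cor}
For every infinite $\kappa$, every completion of $\PA$ has a model $\cM$ of cardinality $\kappa$ such that an M-symmetric lattice is isomorphic to some $\Lt(\cN/\cM)$ if and only if it is $\kappa^+$-algebraic. \qed
\end{cor}

The theory $\TA$ has to be excluded from Theorem \ref{main2}(3), since $\mathbf{M}_3$ is not the interstructure lattice of an end extension \cite{gaifman, paris}. This obstruction disappears when a new least element is added. We use a theorem of Blass \cite{blass}, whose short proof we recall.

\begin{lem}\label{blass}
If $\cM(a)$ and $\cM(b)$ are cofinal in $\cN$, then so is $\cM(a) \cap \cM(b)$.
\end{lem}

\begin{proof}
Choose a strictly increasing $f$, definable with parameters from $M$, such that $f(x) > x$ for all $x$, $a \leq f(b)$ and $b \leq f(a)$. Let $h(x)$ be the $i$ with $f^i(0) \leq x < f^{i+1}(0)$. Then $|h(a) - h(b)| \leq 1$. So the intersection contains $h(a)$, and hence contains $f^{h(a)+1}(0) > a$. Every element of $\cM(a)$ is at most $g(a)$ for some increasing $g$ definable over $M$, so the intersection is cofinal.
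\end{proof}

\begin{cor}
Let $L$ be M-symmetric and $\aleph_1$-algebraic, or more generally $\aleph_0$-tame. Then $L$ with a new least element added is isomorphic to $\Lt(\cN)$ for some $\cN \models \TA$.
\end{cor}

\begin{proof}
By Gaifman \cite{gaifman}, $\mathbb{N}$ has a minimal elementary extension $\cK$; thus $\cK = \mathbb{N}(c)$ for every nonstandard $c \in K$. Take $\cN$ from Theorem \ref{realize} with $\Lt(\cN/\cK) \cong L$. If $y \in N$ is nonstandard, then $y \geq c$ for some nonstandard $c \in K$. So both $\mathbb{N}(c)$ and $\mathbb{N}(y)$ are cofinal in $\cN$. By Lemma \ref{blass}, $\cK \cap \mathbb{N}(y)$ is nonstandard, and therefore equals $\cK$. Hence every elementary submodel of $\cN$ other than $\mathbb{N}$ contains $\cK$.
\end{proof}

\section{Saturated Ground Models}\label{saturated}

One might expect a sufficiently saturated model to serve as the model $\cM$ in Theorem \ref{main1}. It does not. The same example shows that clause (c) of Mills' theorem does not extend to modular lattices.

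\begin{thm}\label{omit}
There is a modular algebraic lattice $L$ with countably many compact elements such that $\Lt(\cN/\cM) \not\cong L$ whenever $\cM \models \PA$ is $\aleph_1$-saturated and $\cM \prec \cN$.
\end{thm}

\begin{proof}
Let $R = \mathbb{Z}[u_0, u_1, \ldots]$, and let $I$ be the ideal generated by the $u_i$. Let $W$ be the quotient of $R \oplus R$ by $\{ (r,-r) : r \in I \}$, and let $w, w' \in W$ be the images of $(1,0)$ and $(0,1)$. Then $u_i w = u_i w'$ for all $i$, and $Rw \cap Rw' = Iw \cong I$ is not finitely generated. Let $V = W_1 \oplus W_2$, where $W_j$ is a copy of $W$ with generators $w_j, w'_j$. Let $L$ be the lattice of submodules of $V$. It is modular and algebraic, and its compact elements are the countably many finitely generated submodules.

Suppose that $\cM$ is $\aleph_1$-saturated and that $U \mapsto \cM_U$ is an isomorphism from $L$ onto $\Lt(\cN/\cM)$. Then $U$ is finitely generated if and only if $\cM_U$ has the form $\cM(a)$.

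First, $\cM \cof \cN$. The submodules $W_1$, $W_2$ and the diagonal of $V$ are finitely generated and pairwise complementary. If $\cN = \cM(a,b)$ and $a \leq b$, then $\cM(b)$ is cofinal in $\cN$. So, of any two of the three corresponding models, at least one is cofinal. Hence two of them are cofinal, and so is their intersection $\cM$ by Lemma \ref{blass}.

For $j = 1, 2$ and $i < \omega$, choose elements $a_j$, $a'_j$ and $z_{j,i}$ that generate, over $\cM$, the models corresponding to $Rw_j$, $Rw'_j$ and $Ru_iw_j$, respectively. Take $b \in M$ above all $a_j$ and $a'_j$. Since $z_{j,i} \in \cM(a_j) \cap \cM(a'_j)$, there are functions $f_{j,i}$ and $f'_{j,i}$ with domain $[0,b]$, coded in $\cM$, such that
\[
f_{j,i}(a_j) = z_{j,i} = f'_{j,i}(a'_j).
\]
By $\aleph_1$-saturation, these four $\omega$-sequences of functions extend to sequences of functions on $[0,b]$ that are coded in $\cM$ and have a common nonstandard length $m$. Working in $\cN$, let $m_j$ be the least $i < m$ with $f_{j,i}(a_j) \neq f'_{j,i}(a'_j)$, or $m$ if there is none. Then $m_j$ is nonstandard and belongs to $\cM(a_j,a'_j) = \cM_{W_j}$.

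By symmetry, assume that $m_1 \leq m_2$. Let $y$ be the least code of the sequence
\[
\langle f_{2,i}(a_2) : i < m_1 \rangle = \langle f'_{2,i}(a'_2) : i < m_1 \rangle.
\]
Then $y \in \cM(m_1,a_2) \cap \cM(m_1,a'_2)$. So $\cM(y) = \cM_U$ for a finitely generated submodule
\[
U \subseteq (W_1 \oplus Rw_2) \cap (W_1 \oplus Rw'_2) = W_1 \oplus Iw_2.
\]
Since $m_1$ is nonstandard, $\cM(y)$ contains $z_{2,i}$ for every $i < \omega$, and so $U \supseteq Iw_2$. The projection of $U$ to $W_2$ is therefore $Iw_2$, which is not finitely generated. This is a contradiction.
\end{proof}

By Theorem \ref{main2}, the lattice $L$ of Theorem \ref{omit} is an interstructure lattice over every countable nonstandard model.

\section{Open Problems}\label{opens}

Theorem \ref{main1} determines the interstructure lattices completely. For substructure lattices, Theorem \ref{realize} gives a sufficient condition, $\aleph_0$-tameness, which we have not verified for all $\aleph_1$-algebraic lattices. The proof of Theorem \ref{symtame} depends on M-symmetry to obtain the supports $s(w)$, and we do not know whether a set-theoretic hypothesis can take its place.

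\begin{prob}
Does $V = L$ imply that every $\aleph_1$-algebraic lattice, of any cardinality, is $\aleph_0$-tame, and hence is a substructure lattice?
\end{prob}

Theorem \ref{omit} shows that the class of interstructure lattices over a fixed nonstandard model depends on that model, even for modular lattices with countably many compact elements.

\begin{prob}
Let $\cM \models \PA$ be saturated and uncountable. Which algebraic lattices with at most $|M|$ compact elements are isomorphic to $\Lt(\cN/\cM)$ for some $\cN$?
\end{prob}

\end{document}
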